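\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{fact}[theorem]{Fact}
\newdefinition{framework}{Framework}

\newcommand{\DG}{\mathsf{DG}}
\newcommand{\FG}{\mathsf{FG}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\why}[1]{\quad{\small(#1)}}
\newenvironment{steps}{\begin{enumerate}[label=\arabic*,ref=\arabic*,itemsep=1pt]}{\end{enumerate}}

\begin{document}

\begin{frontmatter}

\title{Non-transitivity of Shelah's delayed Ehrenfeucht--Fra\"iss\'e game}
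\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the transitivity problem for the delayed Ehrenfeucht--Fra\"iss\'e game that defines Shelah's logic $\mathbb{L}^1_\kappa$.
For every uncountable width $\theta$, the relation ``the second player wins the game with clock $\beta$'' is transitive if and only if $\beta\leq\omega$, in which case it holds between any two structures.
A single triple of structures in a finite vocabulary refutes transitivity for all clocks $\beta\geq\omega^2$ and for the game without a clock.
When $\theta$ has uncountable cofinality, we prove two further results.
The transitive closure of the relation is not reached in any fixed finite number of steps, and the variants of the game due to V\"a\"an\"anen and Veli\v{c}kovi\'c fail to be transitive at every infinite height below $\cf\theta$.
All results are theorems of ZFC.
\end{abstract}

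\begin{keyword}
Abstract model theory \sep infinitary logic \sep Ehrenfeucht--Fra\"iss\'e game \sep delayed game \sep transitivity
\end{keyword}

\end{frontmatter}

\section{Introduction}

\paragraph{Games and logics}
Equivalence in a logic can often be described by a game in which one player, Adam, names elements of two structures, and the other player, Eve, matches them by a growing partial isomorphism.
This is the case for first-order logic~\cite{ehr} and for $\mathbb{L}_{\infty\omega}$~\cite{karp}.
Winning strategies in these games compose.
If Eve can compare $M_0$ with $M_1$ and $M_1$ with $M_2$, then she can compare $M_0$ with $M_2$ by passing every question through $M_1$.
A game with this property divides the structures into equivalence classes, and so it can also be used to define a logic.

\paragraph{The logic $\mathbb{L}^1_\kappa$}
Shelah~\cite{shelah} defined his logic $\mathbb{L}^1_\kappa$ from a game.
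For $\kappa=\beth_\kappa$, this logic has interpolation and a maximality theorem in the style of Lindstr\"om~\cite{lind}; see also~\cite{kv}.
In Shelah's game, Adam names up to $\theta$ elements at a time and lowers an ordinal clock, which starts at $\beta$.
Eve does not have to answer at once.
She assigns to each element a finite deadline, and must match the element by then.
The logic has since been compared with chain logic~\cite{dv} and with Cartagena logic~\cite{kvv}.
V\"a\"an\"anen and Veli\v{c}kovi\'c~\cite{vv} generalized the game by replacing finite deadlines with ordinals below a given \emph{height} $\alpha$.
Shelah's game is the case $\alpha=\omega$.

\paragraph{The transitivity problem}
Deadlines obstruct the composition of strategies.
The deadline for $a\in M_0$ has to be announced before the partner of $a$ in $M_1$ is known, and hence before the deadline of that partner is known.
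Shelah remarks that the game does not provide an equivalence relation, and defines his logic from the transitive closure of the winning relation.
The later literature treats the question of transitivity as unresolved.
Kivim\"aki, V\"a\"an\"anen and Villaveces~\cite{kvv} single it out as one of the main issues with the definition.
The closest earlier result is \cite[Proposition~3.8]{vv}, where strategies are composed at the price of a greater height.
It is pointed out in~\cite{vv} that no such transitivity is known for Shelah's game.

We answer the question for all uncountable widths and all clocks.
\begin{itemize}
\item For uncountable $\theta$, Shelah's game is transitive exactly when $\beta\leq\omega$ (Theorem~\ref{th:main}).
Giving Eve's two original strategies a longer clock does not help.
In our main example, she survives forever on $(M_0,M_1)$ and on $(M_1,M_2)$, and loses on $(M_0,M_2)$ with a clock below $\omega^2$.
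\item If $\cf\theta>\omega$, then for each $n\geq 2$ there are two structures that can be joined by a chain of $n$ won games and by no shorter chain (Theorem~\ref{th:distance}).
\item If $\omega\leq\alpha<\cf\theta$, then the game of height $\alpha$ is not transitive for any sufficiently long clock (Theorem~\ref{th:heights}).
\end{itemize}

\paragraph{Block powers and diagonalization}
Our examples come from iterating one operation, a generalized product in the sense of Feferman and Vaught~\cite{fv}.
Adam names $\theta$ elements of a power of a structure.
Once Eve has announced their deadlines, he names one more element, which excludes every coordinate at which these deadlines are convenient for her.
A diagonal argument shows that $\theta$ such exclusions never exhaust the coordinates.
Consequently, Eve survives if she may choose a coordinate first and the deadlines afterwards, as she can when the game is split in two.
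She loses if she has to choose in the opposite order.

\paragraph{Structure of the paper}
\S\ref{sec:games} recalls the delayed games and their basic properties.
\S\ref{sec:powers} introduces block powers and gives Eve's strategies.
\S\ref{sec:hard} gives Adam's strategies.
\S\ref{sec:short} deals with clocks below $\omega^2$ by a separate, elementary argument.
\S\ref{sec:main} proves the main theorem, and \S\ref{sec:chains} treats longer chains and greater heights.

\section{Delayed games (\textbf{DG})}\label{sec:games}

We follow the presentation of the games in~\cite{vv}.

\paragraph{Structures}
Vocabularies consist of relation symbols of positive arity, and structures are non-empty.
We use the same letter for a structure and its universe.
Structures compared in a game have the same vocabulary and are regarded as disjoint.
An element is \emph{matched} by a partial isomorphism $g$ if it belongs to $\dom g\cup\ran g$.

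\paragraph{Positions}
Let $\theta$ be an infinite cardinal, the \emph{width}, and let $\alpha$ be an infinite ordinal, the \emph{height}.
A \emph{position} for $(M,N)$ is a triple $p=(Z_p,g_p,h_p)$, where
\begin{enumerate}
\item $Z_p\subseteq M\cup N$ has cardinality at most $\theta$,
\item $g_p$ is a partial isomorphism from $M$ to $N$ that matches only elements of $Z_p$, and
\item $h_p\colon Z_p\to\alpha$ is a function such that every $a$ with $h_p(a)=0$ is matched by $g_p$.
\end{enumerate}
We call $h_p(a)$ the height of $a$.
A position $q$ is a \emph{successor} of $p$ if $Z_p\subseteq Z_q$, $g_p\subseteq g_q$, and for every $a\in Z_p$ either $h_q(a)<h_p(a)$ or $h_q(a)=h_p(a)=0$.
We say that $q$ \emph{follows} $p$ if it is obtained from $p$ by finitely many successor steps, possibly none.

\paragraph{Rounds}
The game $\DG^\beta_{\theta,\alpha}(M,N)$ starts at the empty position, with the clock set to the ordinal $\beta$.
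In each round, Adam replaces the clock by a smaller ordinal and names a set $S\subseteq M\cup N$ of cardinality at most $\theta$.
Eve then chooses a successor $q$ of the current position with $S\subseteq Z_q$.
The first player who cannot move loses.
The game $\DG^\infty_{\theta,\alpha}(M,N)$ has no clock, and Eve wins it if she survives $\omega$ rounds.

\paragraph{Notations}
We write $\E^\beta_{\theta,\alpha}(M,N)$ if Eve has a winning strategy in $\DG^\beta_{\theta,\alpha}(M,N)$, where $\beta$ is an ordinal or $\infty$.
We regard $\infty$ as greater than all ordinals.
For Shelah's game we write $\E^\beta_\theta$ instead of $\E^\beta_{\theta,\omega}$.
Sums, products and powers of clocks and heights are ordinal operations.

\begin{fact}\label{fact:mono}
The relation $\E^\beta_{\theta,\alpha}$ is reflexive and symmetric.
It is preserved when $\beta$ or $\theta$ is decreased and when $\alpha$ is increased.
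\end{fact}
For a smaller width, Eve restricts her positions to the elements named by Adam and their partners.
The other assertions are immediate.

\begin{fact}\label{fact:trivial}
If $\beta\leq\omega$, then $\E^\beta_\theta(M,N)$ holds for all $M$ and $N$.
\end{fact}
Indeed, Adam's first move sets the clock to some $n<\omega$.
Eve gives every new element height $n+1$, lowers heights by one in each round, and never has to match anything.

The next lemma is a form of \cite[Proposition~3.8]{vv}.
We include its proof for completeness.

\begin{lemma}[Composition]\label{lem:comp}
If $\E^\beta_{\theta,\alpha}(M,N)$ and $\E^\beta_{\theta,\alpha'}(N,K)$, then $\E^\beta_{\theta,\alpha''}(M,K)$, where $\alpha''=\max(\alpha+\alpha',\alpha'+\alpha)$.
\end{lemma}
\begin{proof}
Eve runs her two strategies in auxiliary games, copying Adam's clock into both.
Let $(Z,g,h)$ and $(Z',g',h')$ be the current auxiliary positions.
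When Adam names $S$, she submits $(S\cap M)\cup\dom g'$ to the first game and $(S\cap K)\cup\ran g$ to the second.
After updating the auxiliary positions, she plays $((Z\cap M)\cup(Z'\cap K),\,g'\circ g,\,h'')$, where for $a\in Z\cap M$,
\[
h''(a)=
\begin{cases}
h'(g(a)) & \text{if } a\in\dom g \text{ and } g(a)\in Z',\\
\alpha'+h(a) & \text{otherwise.}
\end{cases}
\]
Symmetrically, for $b\in Z'\cap K$, the height $h''(b)$ is $h(g'^{-1}(b))$ if this is defined, and $\alpha+h'(b)$ otherwise.

All heights are below $\alpha''$, and elements of height $0$ are matched by $g'\circ g$.
Once the first clause applies to $a$, it applies in all later rounds, and the change of clause lowers $h''(a)$.
If the second clause applies and $h(a)=0$, then $a\in\dom g$, so the first clause applies in the next round.
Hence positive heights decrease in every round, and heights equal to $0$ remain so.
The same argument works for $b$.
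\end{proof}

\paragraph{Safe positions}
By recursion on the ordinal $\beta$, call a position $p$ \emph{$\beta$-safe} if for all $\beta'<\beta$ and all sets $S\subseteq M\cup N$ of cardinality at most $\theta$, there is a $\beta'$-safe successor $q$ of $p$ with $S\subseteq Z_q$.
A $\beta$-safe position is $\beta'$-safe for all $\beta'\leq\beta$.
Moreover, $\E^\beta_{\theta,\alpha}(M,N)$ holds iff the empty position is $\beta$-safe.
It is convenient to measure the clock in units of $\alpha$.
For an ordinal $c$, we say that $p$ \emph{has reserve $c$} if it is $(\alpha\cdot c)$-safe.

\begin{lemma}\label{lem:moves}
Let $p$ be a position with reserve $c+1$.
\begin{enumerate}[label=R\arabic*),ref=R\arabic*]
\item\label{R1} For every $S\subseteq M\cup N$ of cardinality at most $\theta$, some position $q$ with reserve $c$ follows $p$ and satisfies $S\subseteq Z_q$.
\item\label{R2} For every $k<\omega$, some position with reserve $c$ is obtained from $p$ by exactly $k$ successor steps.
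\item\label{R3} For every $a\in Z_p$, some position with reserve $c$ follows $p$ and matches $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta=\alpha\cdot c$, so that $p$ is $(\beta+\alpha)$-safe.
The first two statements hold because $\alpha$ is infinite.

For the third, we show by induction on $\eta$ that every $(\beta+\eta+1)$-safe position $r$ with $h_r(a)=\eta$ is followed by a $\beta$-safe position that matches $a$.
If $\eta=0$, take $r$ itself.
Otherwise, let $r'$ be a $(\beta+\eta)$-safe successor of $r$.
Then $\eta'=h_{r'}(a)<\eta$, so $r'$ is $(\beta+\eta'+1)$-safe and the induction hypothesis applies.
Since $h_p(a)+1\leq\alpha$, we may take $r=p$.
\end{proof}

\section{Block powers}\label{sec:powers}

In this section, we define the operation from which the main examples are built.

\begin{framework}\label{fw:ideal}
We fix an infinite cardinal $\theta$, a set $\Lambda$, and an ideal $\I$ of subsets of $\Lambda$ such that
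\begin{enumerate}
\item $\I$ contains all singletons,
\item $\I$ is closed under unions of at most $\theta$ sets, and
\item $\Lambda\notin\I$.
\end{enumerate}
We also fix an object $*\notin\Lambda$.
\end{framework}

\begin{definition}[Block powers]\label{def:power}
Let $P$ and $Q$ be structures of a vocabulary $\tau$.
The structure $\W(P)$ has three disjoint kinds of elements:
\begin{enumerate}
\item \emph{indices}, which are the pairs $(i,\lambda)\in\omega\times\Lambda$;
\item \emph{slaloms}, which are the sets $u\subseteq\omega\times\Lambda$ such that $u_i=\{\lambda\mid(i,\lambda)\in u\}$ belongs to $\I$ for every $i<\omega$;
\item \emph{sections}, which are the pairs $(i,s)$ with $i<\omega$ and $s\colon\Lambda\to P$.
\end{enumerate}
The structure $\W^+(P,Q)$ has the same three kinds of elements, with the following changes:
\begin{enumerate}
\item there is one additional \emph{special index} $(i,*)$ for every $i<\omega$;
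\item a slalom is the union of a slalom of $\W(P)$ and a \emph{finite} set of special indices;
\item a section is a pair $(i,s)$, where $s$ is a function on $\Lambda\cup\{*\}$ with $s[\Lambda]\subseteq P$ and $s(*)\in Q$.
\end{enumerate}
An index or section with first component $i$ \emph{lies in block $i$}.
We usually write $s$ for the section $(i,s)$.

Both structures have unary predicates for the three kinds, and the membership relation between indices and slaloms.
In addition, for each $r$-ary $R\in\tau\cup\{=\}$ they have an $(r+1)$-ary relation $\widehat R$.
It consists of the tuples $((i,\lambda),s_1,\dots,s_r)$ such that $(i,\lambda)$ is an index, $s_1,\dots,s_r$ are sections in block $i$, and $R(s_1(\lambda),\dots,s_r(\lambda))$ holds.
Here $R$ is evaluated in $P$ if $\lambda\in\Lambda$, and in $Q$ if $\lambda=*$.
\end{definition}

The new vocabulary depends only on $\tau$, and it is finite if $\tau$ is finite.
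Our first result says that one delayed game suffices to add the special indices.

\begin{proposition}\label{prop:absorb}
$\E^\infty_\theta(\W(P),\W^+(P,P))$ holds for every structure $P$.
\end{proposition}
\begin{proof}
Define the \emph{level} of an index or section in block $i$ to be $i+1$.
The level of a slalom is the least $m$ such that it contains no $(i,*)$ with $i\geq m$.
Thus all slaloms of $\W(P)$ have level $0$.

Suppose that for each $i<m$ we are given a bijection $\pi_i\colon\Lambda\to\Lambda\cup\{*\}$ that moves only countably many points.
Define a map $G_m$ on the elements of $\W(P)$ of level at most $m$ as follows:
\begin{itemize}
\item an index $(i,\lambda)$ goes to $(i,\pi_i(\lambda))$;
\item a section $(i,s)$ goes to $(i,s\circ\pi_i^{-1})$;
\item a slalom $u$ goes to the set whose $i$-th part is $\pi_i[u_i]$ for $i<m$, and $u_i$ for $i\geq m$.
\end{itemize}
Since $\I$ contains all countable sets, $G_m$ is an isomorphism between the substructures of $\W(P)$ and $\W^+(P,P)$ formed by the elements of level at most $m$.

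Number the rounds $m=0,1,\dots$.
Before round $m$, Eve has chosen $\pi_i$ for all $i<m$.
She adds Adam's set to the previous set $Z$, and closes the result under $G_m$ and $G_m^{-1}$ to obtain $Z_m$.
She plays $(Z_m,g_m,h_m)$, where $g_m$ is the restriction of $G_m$ to $Z_m$, and
\[
h_m(a)=\max(\operatorname{level}(a)-m,\,0).
\]
This is a position, and the heights decrease as required.

It remains to choose $\pi_m$ so that $g_m\subseteq G_{m+1}$.
Let $U$ be the union of the sets $u_m$ for all slaloms $u\in\dom g_m$.
There are at most $\theta$ such slaloms, so $U\in\I$ and $\Lambda\setminus U$ is infinite.
Take distinct $\lambda_0,\lambda_1,\dots\in\Lambda\setminus U$.
Let $\pi_m$ send $\lambda_0$ to $*$, send $\lambda_{k+1}$ to $\lambda_k$, and fix all other points.
Then $\pi_m$ fixes $U$ pointwise, so $G_{m+1}$ agrees with $G_m$ on the slaloms in $\dom g_m$.
It also agrees with $G_m$ on all indices and sections of level at most $m$.
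\end{proof}

Next, a strategy on the special coordinates extends to the whole structure with no increase in height.

\begin{proposition}\label{prop:lift}
If $\E^\infty_{\theta,\alpha}(Q,Q')$, then $\E^\infty_{\theta,\alpha}(\W^+(P,Q),\W^+(P,Q'))$.
\end{proposition}
\begin{proof}
Let $f$ be a partial isomorphism from $Q$ to $Q'$.
Define $G_f$ to be the identity on indices and slaloms.
For a section $s$ with $s(*)\in\dom f$, let $G_f(s)$ be the section in the same block that agrees with $s$ on $\Lambda$ and has value $f(s(*))$ at $*$.
Then $G_f$ is a partial isomorphism, and $f\subseteq f'$ implies $G_f\subseteq G_{f'}$.

Eve runs her strategy in one auxiliary game on $(Q,Q')$.
In each round, she submits the values $s(*)$ of the sections named by Adam, and obtains a position $(Y,f,k)$.
She adds Adam's set to $Z$, closes it under $G_f$ and $G_f^{-1}$, and plays the restriction of $G_f$ to the resulting set.
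Indices and slaloms get height $0$.
Every section $s$ in this set has $s(*)\in Y$, and it gets height $k(s(*))$.
The requirements on heights are inherited from the auxiliary game.
\end{proof}

In the opposite direction, safe positions can be evaluated at a pair of matched indices.

\begin{lemma}[Evaluation]\label{lem:eval}
Let $p$ be a $\beta$-safe position for $(\W(P),\W^+(P,Q))$ with $g_p(i,\lambda)=(j,*)$.
Then there is a $\beta$-safe position $\bar p$ for $(P,Q)$, in the game of the same width and height, such that
\[
s(\lambda)\in Z_{\bar p}\quad\text{and}\quad h_{\bar p}(s(\lambda))\leq h_p(s)
\]
for every section $s\in Z_p$ in block $i$ of $\W(P)$.
\end{lemma}
\begin{proof}
Call a section \emph{relevant} if it lies in block $i$ of $\W(P)$ or in block $j$ of $\W^+(P,Q)$.
The \emph{value} of a relevant section $s$ is $s(\lambda)\in P$ in the first case and $s(*)\in Q$ in the second.
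Every element of $P\cup Q$ is the value of a relevant section.

Let $q$ be any position with $g_q(i,\lambda)=(j,*)$.
An element $s$ of $\W(P)$ is a relevant section iff $\widehat{=}((i,\lambda),s,s)$ holds, and similarly in $\W^+(P,Q)$ with $(j,*)$.
Hence $g_q$ matches relevant sections only with relevant sections.
Define $\bar q$ as follows:
\begin{itemize}
\item $Z_{\bar q}$ is the set of values of the relevant sections in $Z_q$;
\item $g_{\bar q}$ sends $s(\lambda)$ to $g_q(s)(*)$, for each relevant $s\in\dom g_q$;
\item $h_{\bar q}(a)$ is the least height of a relevant section in $Z_q$ with value $a$.
\end{itemize}
Since $g_q$ preserves $\widehat{=}$, the map $g_{\bar q}$ is well defined and injective.
Since $g_q$ preserves every $\widehat R$, it is a partial isomorphism.
An element of height $0$ is the value of a section of height $0$, and is therefore matched.
Thus $\bar q$ is a position.
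If $r$ is a successor of $q$, then $\bar r$ is a successor of $\bar q$, as one sees by considering a section that attains the minimum in $h_{\bar q}(a)$.

We prove by induction on $\beta$ that $\bar q$ is $\beta$-safe whenever $q$ is.
Let $\beta'<\beta$ and let $S\subseteq P\cup Q$ have cardinality at most $\theta$.
For each $a\in S$, choose a relevant section with value $a$.
Some $\beta'$-safe successor $r$ of $q$ contains these sections.
Then $\bar r$ is a successor of $\bar q$ with $S\subseteq Z_{\bar r}$, and it is $\beta'$-safe by the induction hypothesis.
\end{proof}

\section{Hard sets}\label{sec:hard}

We now construct sets of elements to which Eve cannot safely assign small heights.

\begin{framework}
Throughout this section, $\theta$ is an uncountable cardinal and all games have width $\theta$.
\end{framework}

\begin{definition}[Hard set]
Let $\delta$ be a non-zero limit ordinal and $c$ an ordinal.
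An infinite set $X\subseteq P$ of cardinality at most $\theta$ is \emph{$(\delta,c)$-hard} for $(P,Q)$ if the following holds in the game of every infinite height $\alpha$:
no position $p$ for $(P,Q)$ with $X\subseteq Z_p$ and $\sup h_p[X]<\delta$ has reserve $c$.
\end{definition}

A $(\delta,c)$-hard set is $(\delta,c')$-hard for all $c'\geq c$.
By letting Adam name the hard set in the first round, we obtain the following.

\begin{fact}\label{fact:hard}
If $(P,Q)$ has a $(\delta,c)$-hard set and $\omega\leq\alpha<\delta$, then $\E^\beta_{\theta,\alpha}(P,Q)$ fails for all $\beta>\alpha\cdot c$.
\end{fact}

The special indices provide the first example.

\begin{lemma}\label{lem:base}
There are structures $P_1$ and $Q_1$ of a finite vocabulary such that $\E^\infty_\theta(P_1,Q_1)$ holds and some countable set $X_1\subseteq P_1$ is $(\omega,3)$-hard for $(P_1,Q_1)$.
\end{lemma}
\begin{proof}
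Take $\Lambda=\theta^+$, and let $\I$ consist of its subsets of cardinality at most $\theta$.
Let $O$ be a one-element structure of the empty vocabulary.
Put $P_1=\W^+(O,O)$ and $Q_1=\W(O)$, and let $X_1$ be the set of special indices.
Proposition~\ref{prop:absorb} gives $\E^\infty_\theta(P_1,Q_1)$.

Suppose that $p$ has reserve $3$, that $X_1\subseteq Z_p$, and that $\sup h_p[X_1]=k<\omega$.
\begin{steps}
\item Some position $q$ with reserve $2$ follows $p$ and matches all of $X_1$.
\why{by \ref{R2}, with $k$ steps}
\item The set $u=g_q[X_1]$ is a slalom of $Q_1$.
\why{it is a countable set of indices}
\item Some position $r$ follows $q$ and matches $u$.
\why{by \ref{R1} and \ref{R3}}
\item The slalom $g_r^{-1}(u)$ of $P_1$ contains every special index.
\why{$g_r$ preserves membership}
\end{steps}
This contradicts Definition~\ref{def:power}.
\end{proof}

To pass from $\delta$ to $\delta+\omega$, we need an ideal that contains, for each assignment of heights, all the coordinates that are convenient for Eve.

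\begin{lemma}[Diagonalization]\label{lem:ideal}
Let $X$ be an infinite set and $\delta$ a non-zero ordinal.
Assume that
\begin{equation}\label{eq:fibre}
\text{every function from $\theta$ to $\delta$ has a fibre of cardinality at least $|X|$.}
\end{equation}
Let $\Lambda$ be the set of all functions from $\theta$ to $X$.
For $d\colon\theta\to\delta$, put
\[
B(d)=\{\lambda\in\Lambda\mid \lambda[d^{-1}\{\eta\}]\neq X\text{ for all }\eta<\delta\}.
\]
Then there is an ideal $\I$ on $\Lambda$ that satisfies Framework~\ref{fw:ideal} and contains every $B(d)$.
\end{lemma}
\begin{proof}
Let $\I$ consist of the sets covered by at most $\theta$ sets of the form $B(d)$ together with at most $\theta$ singletons.
Only $\Lambda\notin\I$ needs a proof.
It suffices to show that, for any functions $d_\zeta\colon\theta\to\delta$ with $\zeta<\theta$, more than $\theta$ elements of $\Lambda$ lie outside all the sets $B(d_\zeta)$.

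Partition $\theta$ into sets $T_\zeta$, for $\zeta\leq\theta$, each of cardinality $\theta$.
For $\zeta<\theta$, assumption~\eqref{eq:fibre} gives a set $D_\zeta\subseteq T_\zeta$ of cardinality at least $|X|$ on which $d_\zeta$ is constant.
If $\lambda$ maps each $D_\zeta$ onto $X$, then $\lambda$ belongs to no $B(d_\zeta)$.
Such functions exist because the sets $D_\zeta$ are disjoint.
There are at least $2^\theta$ of them, since their values on $T_\theta$ are arbitrary.
\end{proof}

\begin{proposition}\label{prop:step}
Let $X$ be $(\delta,c)$-hard for $(P,Q)$, and assume~\eqref{eq:fibre}.
Form the block powers over the set $\Lambda$ and the ideal $\I$ of Lemma~\ref{lem:ideal}.
Then $(\W(P),\W^+(P,Q))$ has a $(\delta+\omega,\,c+5)$-hard set.
\end{proposition}
\begin{proof}
For $i<\omega$ and $\xi<\theta$, let $e_{i,\xi}$ be the section in block $i$ of $\W(P)$ given by
\[
e_{i,\xi}(\lambda)=\lambda(\xi)\qquad\text{for }\lambda\in\Lambda.
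\]
This makes sense because $X\subseteq P$.
Let $X'$ be the set of all these sections; it has cardinality $\theta$.

Suppose that a position $p$ has reserve $c+5$, that $X'\subseteq Z_p$, and that $\sup h_p[X']\leq\delta+k$ for some $k<\omega$.
Each position chosen below follows the preceding one.
\begin{steps}
\item There is a position $q$ with reserve $c+4$ in which all elements of $X'$ have height below $\delta$.
\why{by \ref{R2}, with $k+1$ steps}
\item Define $d_i\colon\theta\to\delta$ by $d_i(\xi)=h_q(e_{i,\xi})$, for $i<\omega$.
Then $u=\{(i,\lambda)\mid\lambda\in B(d_i)\}$ is a slalom of $\W(P)$.
\why{by Lemma~\ref{lem:ideal}}
\item There is a position with reserve $c+2$ that contains $u$ and all special indices.
\why{by \ref{R1}, twice}
\item There is a position with reserve $c+1$ that matches $u$ with a slalom $v$ of $\W^+(P,Q)$.
\why{by \ref{R3}}
\item Choose $j$ with $(j,*)\notin v$.
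\why{$v$ contains only finitely many special indices}
\item There is a position $r$ with reserve $c$ such that $g_r(i,\lambda)=(j,*)$ for some index $(i,\lambda)$.
\why{by \ref{R3}}
\item We have $(i,\lambda)\notin u$, that is, $\lambda\notin B(d_i)$.
\why{$g_r(u)=v$, and $g_r$ preserves membership}
\item\label{st:onto} There is $\eta<\delta$ such that every $x\in X$ equals $e_{i,\xi}(\lambda)$ for some $\xi$ with $d_i(\xi)=\eta$.
\why{by the definition of $B(d_i)$}
\item\label{st:height} For these $\xi$, we have $h_r(e_{i,\xi})\leq\eta$.
\why{$r$ follows $q$}
\item There is a position $\bar r$ for $(P,Q)$ with reserve $c$ such that $X\subseteq Z_{\bar r}$ and $\sup h_{\bar r}[X]\leq\eta$.
\why{by Lemma~\ref{lem:eval}, from \ref{st:onto} and \ref{st:height}}
\end{steps}
Since $\eta<\delta$, this contradicts the hardness of $X$.
\end{proof}

We can now iterate the construction.

\begin{theorem}[Hard Pair Theorem]\label{th:pairs}
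Let $\gamma\geq 1$ be an ordinal such that either $\gamma\leq 2$ or $\omega\cdot\gamma<\cf\theta$.
There are structures $P_\gamma$ and $Q_\gamma$ with the following properties.
\begin{enumerate}[label=H\arabic*),ref=H\arabic*]
\item\label{H1} $(P_\gamma,Q_\gamma)$ has an $(\omega\cdot\gamma,\,5\cdot\gamma)$-hard set $X_\gamma$.
\item\label{H2} $\E^\infty_{\theta,\omega\cdot\gamma}(P_\gamma,Q_\gamma)$ holds.
\item\label{H3} If $\gamma=\xi+1$ with $\xi\geq1$, then some structure $N_\gamma$ satisfies $\E^\infty_\theta(P_\gamma,N_\gamma)$ and $\E^\infty_{\theta,\omega\cdot\xi}(N_\gamma,Q_\gamma)$.
\item\label{H4} If $\gamma=n$ is finite, then the vocabulary is finite, and there are structures $P_n=M_0,M_1,\dots,M_n=Q_n$ such that $\E^\infty_\theta(M_l,M_{l+1})$ holds for all $l<n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use recursion on $\gamma$.

\smallskip\noindent[\,\emph{$\gamma=1$}\,]
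This is Lemma~\ref{lem:base}.

\smallskip\noindent[\,\emph{$\gamma=\xi+1$ with $\xi\geq 1$}\,]
We first check~\eqref{eq:fibre} for $X=X_\xi$ and $\delta=\omega\cdot\xi$.
If $\xi=1$, it holds because $X_1$ is countable and $\theta$ is uncountable.
Otherwise $\delta<\cf\theta$, so every function from $\theta$ to $\delta$ has a fibre of cardinality $\theta$.
Using the ideal of Lemma~\ref{lem:ideal}, define
\[
P_\gamma=\W(P_\xi),\qquad N_\gamma=\W^+(P_\xi,P_\xi),\qquad Q_\gamma=\W^+(P_\xi,Q_\xi).
\]
Proposition~\ref{prop:step} gives \ref{H1}.
Propositions~\ref{prop:absorb} and~\ref{prop:lift} give \ref{H3}.
Since $\omega+\omega\cdot\xi\leq\omega\cdot\xi+\omega$, Lemma~\ref{lem:comp} then gives \ref{H2}.
For \ref{H4}, apply $\W^+(P_\xi,-)$ to the chain from $P_\xi$ to $Q_\xi$.
By Proposition~\ref{prop:lift}, this yields a chain of $\xi$ steps from $N_\gamma$ to $Q_\gamma$, and we prefix $P_\gamma$ to it.

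\smallskip\noindent[\,\emph{$\gamma$ a limit ordinal}\,]
Let $P_\gamma$ and $Q_\gamma$ be the disjoint unions of the $P_\xi$ and of the $Q_\xi$, for $1\leq\xi<\gamma$.
Different summands use disjoint vocabularies, and the $\xi$-th summand is named by a new unary predicate.
Let $X_\gamma$ be the union of the sets $X_\xi$.
Since $\gamma<\theta$, this set has cardinality at most $\theta$, and Eve can play her strategies on all summands in parallel.
This gives \ref{H2}.

Partial isomorphisms respect the summands.
By induction on $\beta$, the restriction of a $\beta$-safe position to $(P_\xi,Q_\xi)$ is therefore $\beta$-safe.
Suppose that $p$ has reserve $5\cdot\gamma$, that $X_\gamma\subseteq Z_p$, and that $\sup h_p[X_\gamma]<\omega\cdot\gamma$.
Then $\sup h_p[X_\gamma]<\omega\cdot\xi$ for some $\xi<\gamma$.
The restriction of $p$ to $(P_\xi,Q_\xi)$ contradicts the hardness of $X_\xi$.
This proves \ref{H1}.
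\end{proof}

\section{Short clocks}\label{sec:short}

For clocks strictly between $\omega$ and $\omega^2$, transitivity fails for a simpler reason, which is already visible on countable structures.
Let $\FG_k(M,N)$ be the following game with $k$ rounds.
In each round, Adam names a finite subset of $M\cup N$, and Eve extends her current finite partial isomorphism so that it matches this set.
She wins if she completes all $k$ rounds.

\begin{lemma}\label{lem:finite}
Let $M$ and $N$ be countably infinite, let $\theta$ be infinite, and let $\omega\cdot k<\beta\leq\omega\cdot(k+1)$, where $1\leq k<\omega$.
Then $\E^\beta_\theta(M,N)$ holds iff Eve has a winning strategy in $\FG_k(M,N)$.
\end{lemma}
\begin{proof}
Assume $\E^\beta_\theta(M,N)$.
Let $p$ be an $(\omega\cdot j+1)$-safe position with $j\geq1$, and let $S$ be finite.
Some $(\omega\cdot j)$-safe successor of $p$ contains $S$, with heights on $S$ bounded by some $m<\omega$.
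After $m$ further successor steps, we reach an $(\omega\cdot(j-1)+1)$-safe position that matches $S$.
Starting from the empty position, Eve can do this $k$ times.
She wins $\FG_k(M,N)$ by playing finite restrictions of the maps obtained.

Conversely, assume that she has a winning strategy in $\FG_k(M,N)$.
Enumerate $M\cup N$ without repetitions as $a_0,a_1,\dots$.
Adam's first move sets the clock to some $\omega\cdot j+r$ with $j\leq k$ and $r<\omega$.
Eve plays $Z=M\cup N$ with the empty map, and gives $a_i$ height $r+1+i$.
In each later round, she lowers all positive heights by one.

Call a maximal run of rounds in which the clock has the same coefficient of $\omega$ a \emph{phase}.
No height reaches $0$ in the first phase, and at most $k$ phases follow it.
When a later phase begins, the finite part of the clock bounds its length.
Eve thus knows a finite set that contains all elements whose height can reach $0$ during the phase.
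She submits this set to $\FG_k(M,N)$, and uses the resulting map throughout the phase.
\end{proof}

The induction step below hides a difference between structures behind one more round.
It is a variant of familiar coding devices from computable structure theory~\cite{ak,marker}.

\begin{proposition}\label{prop:short}
For each $k\geq1$, there are countably infinite structures $A_0,A_1,A_2$ of a countable vocabulary such that Eve wins $\FG_k(A_0,A_1)$ and $\FG_k(A_1,A_2)$, while Adam wins $\FG_k(A_0,A_2)$.
\end{proposition}
\begin{proof}
We use induction on $k$.

\smallskip\noindent[\,\emph{$k=1$}\,]
Let $A_1$ be the rational order, coloured red and blue so that both colours are dense.
Obtain $A_0$ by adding a red least element, and $A_2$ by adding a blue least element.
Given Adam's set in $A_0\cup A_1$, Eve takes a red point $a\in A_1$ below all his points in $A_1$.
She plays a finite part of an isomorphism from $A_0$ onto $[a,\infty)$.
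The pair $(A_1,A_2)$ is treated similarly.
On $(A_0,A_2)$, Adam names both least elements.
A partial isomorphism that matches both must match them with each other, but their colours differ.

\smallskip\noindent[\,\emph{$k\Rightarrow k+1$}\,]
For $\sigma\colon\omega\to\{0,1,2\}$, let $A_\sigma$ be the disjoint union of the structures $A_{\sigma(n)}$, with a new unary predicate for the $n$-th summand.
For $l\leq2$, let $A'_l$ be the disjoint union of $\omega$ copies of $A_\sigma$ for every $\sigma$ that is eventually equal to $l$.
We add an equivalence relation whose classes are these copies.

In $\FG_{k+1}(A'_l,A'_{l+1})$, Eve pairs off classes.
Suppose that Adam's set meets an unpaired class of $A'_l$, a copy of $A_\sigma$.
She chooses $m$ such that, for all $n\geq m$, we have $\sigma(n)=l$ and his set misses the $n$-th summand of this class.
Let $\sigma'$ agree with $\sigma$ below $m$ and be equal to $l+1$ from $m$ on.
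She pairs the class with a copy of $A_{\sigma'}$ in $A'_{l+1}$ that is unpaired and disjoint from his set.
Classes of $A'_{l+1}$ are treated symmetrically.
On the summands below $m$, she uses the identity.
On each other summand, at most $k$ rounds remain, and she answers Adam's moves there by her strategy for $\FG_k(A_l,A_{l+1})$.

In $\FG_{k+1}(A'_0,A'_2)$, Adam first names one element.
Eve's answer pairs its class with a class of $A'_2$.
For large $n$, the $n$-th summands of these classes are copies of $A_0$ and $A_2$ that her finite map does not touch.
All her later maps can match elements of these two summands only with each other.
Adam wins there in the remaining $k$ rounds.
\end{proof}

\section{Non-Transitivity Theorem}\label{sec:main}

The results of the last two sections together cover all clocks.

\begin{theorem}[Non-Transitivity Theorem]\label{th:main}
Let $\theta$ be an uncountable cardinal.
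\begin{enumerate}
\item There are structures $M_0,M_1,M_2$ of a finite vocabulary such that $\E^\infty_\theta(M_0,M_1)$ and $\E^\infty_\theta(M_1,M_2)$ hold, while $\E^\beta_\theta(M_0,M_2)$ fails for all $\beta>\omega\cdot10$.
\item For $\beta$ an ordinal or $\infty$, the relation $\E^\beta_\theta$ is transitive iff $\beta\leq\omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first statement, apply Theorem~\ref{th:pairs} with $\gamma=2$, and let $(M_0,M_1,M_2)=(P_2,N_2,Q_2)$.
The vocabulary is finite by \ref{H4}, and Eve wins the two infinite games by \ref{H3}.
By \ref{H1}, the pair $(M_0,M_2)$ has an $(\omega\cdot2,10)$-hard set.
Fact~\ref{fact:hard}, with $\alpha=\omega$, completes the proof of this statement.

For the second statement, there are three cases.
If $\beta\leq\omega$, the relation is transitive by Fact~\ref{fact:trivial}.
If $\omega<\beta<\omega^2$, then $\omega\cdot k<\beta\leq\omega\cdot(k+1)$ for some finite $k\geq1$, and transitivity fails by Lemma~\ref{lem:finite} and Proposition~\ref{prop:short}.
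If $\beta\geq\omega^2$, it fails by the first statement and Fact~\ref{fact:mono}.
\end{proof}

In some presentations of the game, Adam names elements of only one structure in each round.
The first statement holds under that convention as well, since every use of \ref{R1} in \S\ref{sec:hard} involves a subset of one structure.

Recall that a sentence of $\mathbb{L}^1_\kappa$ is given by a class of structures closed under $\E^\beta_\mu$, for some clock $\beta$ and width $\mu$ below $\kappa$~\cite{shelah,vv}.

\begin{corollary}
Let $\theta$ be uncountable.
\begin{enumerate}
\item For $\beta>\omega$, there is no class of sentences, in any logic, such that $\E^\beta_\theta(M,N)$ holds exactly when $M$ and $N$ agree on these sentences.
\item There are two $\mathbb{L}^1_{\theta^+}$-equivalent structures of a finite vocabulary on which Adam wins Shelah's game of width $\theta$ with a countable clock.
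\end{enumerate}
\end{corollary}
\begin{proof}
Agreement on a class of sentences is transitive, which gives the first statement.
For the second, take $M_0$ and $M_2$ from Theorem~\ref{th:main}.
By Fact~\ref{fact:mono}, both are related to $M_1$ by $\E^\beta_\mu$, for all $\beta$ and all $\mu\leq\theta$.
\end{proof}

\begin{remark}
The first statement of Theorem~\ref{th:main} fails for $\theta=\omega$, because $\E^\infty_\omega(M,N)$ holds iff there is a back-and-forth system between $M$ and $N$.
Given such a system, Eve assigns distinct positive heights to the new elements named in each round.
Then only finitely many elements have to be matched at a time.
Conversely, the finite parts of the maps produced by a winning strategy form a back-and-forth system.
\end{remark}

\section{Longer chains and greater heights}\label{sec:chains}

One might hope to recover an equivalence relation by allowing a fixed number of intermediate structures, or by increasing the height.
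We first show that no fixed number of intermediate structures suffices.

\begin{theorem}\label{th:distance}
Let $\cf\theta>\omega$ and $2\leq n<\omega$.
There are structures $P$ and $Q$ of a finite vocabulary such that, for every $\beta\geq\omega^2$ including $\beta=\infty$, the shortest $\E^\beta_\theta$-chain from $P$ to $Q$ has exactly $n$ steps.
\end{theorem}
\begin{proof}
Take $(P,Q)=(P_n,Q_n)$ from Theorem~\ref{th:pairs}.
By \ref{H4}, there is a chain of $n$ steps.
Suppose that there is a chain of $m<n$ steps.
By reflexivity, we may assume that $m\geq1$.
Lemma~\ref{lem:comp} then gives $\E^\beta_{\theta,\omega\cdot m}(P,Q)$.
On the other hand, $(P,Q)$ has an $(\omega\cdot n,5n)$-hard set by \ref{H1}.
Since $\omega\cdot m<\omega\cdot n$ and $\omega\cdot m\cdot5n<\omega^2\leq\beta$, this contradicts Fact~\ref{fact:hard}.
\end{proof}

No infinite height below $\cf\theta$ restores transitivity either.

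\begin{theorem}\label{th:heights}
Let $\omega\leq\alpha<\cf\theta$.
There are structures $M_0,M_1,M_2$ such that $\E^\infty_{\theta,\omega}(M_0,M_1)$ and $\E^\infty_{\theta,\alpha}(M_1,M_2)$ hold, while $\E^\beta_{\theta,\alpha}(M_0,M_2)$ fails for all $\beta\geq\alpha^3$.
In particular, $\E^\beta_{\theta,\alpha}$ is not transitive for any $\beta\geq\alpha^3$, including $\beta=\infty$.
\end{theorem}
\begin{proof}
Choose $\xi\geq1$ with $\omega\cdot\xi\leq\alpha<\omega\cdot(\xi+1)$, and let $\gamma=\xi+1$.
Since $\cf\theta$ is an uncountable cardinal, $\omega\cdot\gamma<\cf\theta$.
Let $(M_0,M_1,M_2)=(P_\gamma,N_\gamma,Q_\gamma)$.
The two positive assertions follow from \ref{H3} and Fact~\ref{fact:mono}.
By \ref{H1} and Fact~\ref{fact:hard}, the relation $\E^\beta_{\theta,\alpha}(M_0,M_2)$ fails for all $\beta>\alpha\cdot(5\cdot\gamma)$.
Finally, $5\cdot\gamma\leq\alpha+5<\alpha^2$, so $\alpha\cdot(5\cdot\gamma)<\alpha^3$.
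\end{proof}

\begin{remark}
In~\cite{kvv}, the composition result of V\"a\"an\"anen and Veli\v{c}kovi\'c is summarized by saying that their game of height $\omega^2$ is transitive.
For the games as defined in~\cite{vv}, two statements should be distinguished.
The union of the relations $\E^\beta_{\theta,\omega\cdot n}$, for $1\leq n<\omega$, is transitive by Lemma~\ref{lem:comp}.
The relation $\E^\beta_{\theta,\omega^2}$ itself is not transitive when $\cf\theta>\omega$ and $\beta\geq\omega^6$, by Theorem~\ref{th:heights}.
\end{remark}

\section{Conclusion}

At every uncountable width, Shelah's delayed game is transitive only for the clocks at which it is trivial.
Passing to the transitive closure in the definition of $\mathbb{L}^1_\kappa$ therefore changes the relation.
At widths of uncountable cofinality, the closure requires chains of unbounded length, and transitivity fails at all infinite heights below $\cf\theta$.
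Our arguments leave two cases open: whether chains of unbounded length are needed when $\theta$ is singular of countable cofinality, and which heights $\alpha\geq\cf\theta$, if any, give a transitive game.

\end{document}
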